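\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\La{\mathcal{L}}
\newcommand\Py{\mathbb{P}}
\newcommand\Qy{\mathbb{Q}}
\newcommand\Ey{\mathbb{E}}
\newcommand\dd{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Non-uniqueness with polynomial coefficients]{Non-uniqueness for diffusions with polynomial coefficients on a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a diffusion operator with smooth coefficients, whose covariance matrix is nonnegative on a closed set, determines the law of the diffusion until it leaves this set. We show that it does not, even for polynomial coefficients on a half-space of $\R^3$. Our operator is elliptic in the open half-space and has a continuum of solutions from every interior point. A variant has affine drift and quadratic covariance, so local uniqueness fails for polynomial diffusions with continuous paths. For this variant we find the exact strength of the drift at which uniqueness is lost. The role of the exit from the state space is discussed as well.
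\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a closed subset of $\R^d$ and consider an operator
\[
\La=\sum_{i} b_i\,\partial_i+\frac12\sum_{i,j}a_{ij}\,\partial^2_{ij}
\]
whose coefficients are smooth and whose matrix $a$ is nonnegative on $E$. A basic problem is to know whether $\La$ determines a diffusion in $E$. Since the drift may push the process out of $E$, the natural statement is a local one:
\begin{equation}\label{U}
\parbox{0.8\textwidth}{\emph{two continuous solutions of the martingale problem for $\La$, started from the same point and stopped when they leave $E$, have the same law.}}
\end{equation}

There are two classical situations where \eqref{U} holds. If $a$ is nonnegative on a neighbourhood of $E$, its square root is locally Lipschitz \cite{Fr,PS} and It\^o's theory applies. The probabilistic treatment of degenerate boundary value problems in \cite{SV72} is set in this framework. If $d=1$, the square root of $a$ is locally H\"older continuous of order $1/2$, and the theorem of Yamada and Watanabe \cite{YW} applies. Neither argument covers a matrix that vanishes to first order on the boundary in dimension $d\ge2$, which is the usual situation in population genetics, branching models and finance.

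For such matrices, uniqueness has been proved for particular classes of operators that do not push the process outwards: on the simplex \cite{Et}, on the orthant \cite{ABBP,BP}, on manifolds with corners \cite{EM} and on the half-space \cite{FP}. Filipovi\'c and Larsson \cite{FL} raised the uniqueness problem on general state spaces for \emph{polynomial diffusions}, for which $b$ is affine and $a$ is quadratic. They solved it when $a$ has linear growth on $E$, when $d=1$, and for some triangular systems. On the negative side, the counterexamples that we know for continuous processes use coefficients which are not smooth \cite{Gi,ABBP,GLMNS}. Kallsen and Kr\"uhner \cite{KK} gave counterexamples with analytic symbols, which are even polynomial processes, but their mechanism relies on jumps. To our knowledge, \eqref{U} had been neither proved nor disproved for smooth coefficients on a half-space, or for polynomial diffusions.\\

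The purpose of this paper is to disprove \eqref{U} in both settings. We first explain the mechanism by a formal computation. Let $\kappa>0$ and consider, for $X\geq 0$,
\begin{equation}\label{toy}
\dd X_t=\kappa Y_t\,\dd t+t\sqrt{X_t}\,\dd W_t,\qquad \dd Y_t=-\sqrt{X_t}\,\dd W_t,\qquad X_0=Y_0=0 .
\end{equation}
The null process is a solution. The affine function $D_t=X_t+tY_t$ does not feel the noise:
\begin{equation}\label{D}
\frac{\dd D_t}{\dd t}=(\kappa+1)Y_t=\frac{\kappa+1}{t}\,(D_t-X_t).
\end{equation}
The noise needs a time of order $D_t/t^2$ to bring $X$ from the level $D_t$ down to $0$. If $D_t\ll t^3$, this time is much shorter than $t$. The noise is then the dominant part of the dynamics, and it keeps $X$ negligible compared with $D$ most of the time. Dropping $X$ in \eqref{D} leaves the singular equation $D'=(\kappa+1)D/t$, whose solutions
\[
D_t=c\,t^{\kappa+1},\qquad c\ge0,
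\]
all start from $0$. The assumption $D_t\ll t^3$ is consistent precisely when $\kappa>2$. Thus averaging over a strong noise turns a linear drift into a singular one. We will prove that this prediction is correct, including the threshold.

The feedback between $X$ and $Y$ in \eqref{toy} resembles that of the system $\dd X=Y\dd t$, $\dd Y=|X|^\alpha \dd W$, for which Gomez, Lee, Mueller, Neuman and Salins \cite{GLMNS} proved non-uniqueness from the origin when $0<\alpha<1$. Their covariance is not smooth on $\{x=0\}$. The difficulty here is to build solutions that stay on one side of this set, where only polynomial coefficients are seen. Following affine observables while a strong noise confines a process near its zero set is a technique of strong noise limits \cite{BBCCNP,Fa}. The comparison of an integrated square-root process with a Brownian hitting time, used in Section \ref{sec:disc}, appears in the study of the fast-reversion Heston model \cite{Mc}.

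We stress that our result concerns the stopped problem \eqref{U}. The nontrivial solutions stay in $E$ for a positive time, but they have a positive probability of leaving it. The question of \cite{FL} for solutions that remain in $E$ forever is not settled here.\\

Section \ref{sec:main} contains the definitions and the results. Section \ref{sec:proofs} proves non-uniqueness, first from a boundary point and then from every interior point. Section \ref{sec:disc} identifies the critical drift and treats polynomial diffusions. Existence and compactness of solutions are established in the Appendix.

\section*{Notations}

Points of $\R^3$ are written $p=(s,x,y)$, and $\xi=(S,X,Y)$ is the canonical process on $\mathcal C(\R_+,\R^3)$, equipped with locally uniform convergence. We set
\[
E=\{x\ge0\},\qquad \Sigma=\{x=0,\ y<0\},\qquad x^\pm=\max(\pm x,0).
\]
For a smooth function $f$ we write $\Gamma(f)=\nabla f\cdot a\nabla f$. Thus $\La(f^2)=2f\La f+\Gamma(f)$, and the martingale part of $f(\xi)$ has bracket $\int\Gamma(f)(\xi_t)\,\dd t$ as long as $\xi$ is in $E$.

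\section{Main results}\label{sec:main}

\subsection{Definitions}

For $\kappa>0$ and $\rho\in\{0,1\}$, let
\begin{equation}\label{gen}
\La=\partial_s+\kappa y\,\partial_x+\frac x2\left(s^2\partial_x^2-2s\,\partial_x\partial_y+\partial_y^2\right)+\frac{\rho x^2}{2}\left(\partial_s^2+\partial_x^2\right).
\end{equation}
Its covariance matrix
\[
a=\begin{pmatrix}\rho x^2&0&0\\0&s^2x+\rho x^2&-sx\\0&-sx&x\end{pmatrix}
\]
is nonnegative exactly on $E$. When $\rho=1$, it is positive definite on $\{x>0\}$. With $W,W',W''$ independent Brownian motions, the corresponding equation is
\begin{equation}\label{SDE}
\left\{\begin{aligned}
\dd S_t&=\dd t+\rho X_t^+\,\dd W'_t,\\
\dd X_t&=\kappa Y_t\,\dd t+S_t\sqrt{X_t^+}\,\dd W_t+\rho X_t^+\,\dd W''_t,\\
\dd Y_t&=-\sqrt{X_t^+}\,\dd W_t .
\end{aligned}\right.
\end{equation}
For $\rho=0$ and $S_0=0$ we recover \eqref{toy}.

\begin{definition}
A \emph{solution} from $p\in E$ is the law of a weak solution of \eqref{SDE} with $\xi_0=p$. Its \emph{exit time} is $\zeta=\inf\{t\ge0:X_t<0\}$. The associated \emph{stopped solution} is the law of $(\xi_{t\wedge\zeta})_{t\ge0}$.
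\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\roman*)]
\item There is a solution from every $p\in E$.
\item Under any solution, almost surely on $\{\zeta<\infty\}$, we have $\xi_\zeta\in\Sigma$ and
$\xi_t=\bigl(S_\zeta+t-\zeta,\ \kappa Y_\zeta(t-\zeta),\ Y_\zeta\bigr)$ for $t\ge\zeta$.
\item If $\Py_n$ is a solution from $p_n\in E$ and $p_n\to p$, then $(\Py_n)$ is tight and its limit points are solutions from $p$.
\end{enumerate}
\end{lemma}

The proof is given in the Appendix.

\begin{remark}
The positive parts in \eqref{SDE} are only a convenience. A stopped solution takes its values in $E$ and solves the martingale problem for the polynomial operator \eqref{gen} up to time $\zeta$. It is stopped only on $\Sigma$, from where no continuation in $E$ exists: $X$ would be a nonnegative local supermartingale started from $0$ with a strictly negative drift.
\end{remark}

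\subsection{Statements}

Our first result shows that \eqref{U} fails immediately after time $0$.

\begin{theorem}\label{thm:origin}
Let $\kappa=4$ and $\rho\in\{0,1\}$. For every $c\in[0,1]$ there is a solution $\Py^c$ from the origin such that, almost surely,
\begin{equation}\label{label}
\zeta>0\qquad\text{and}\qquad\lim_{t\downarrow0}\frac{X_t+S_tY_t}{t^5}=c .
\end{equation}
In particular the stopped solutions are pairwise singular on every time interval $[0,t]$, $t>0$.
\end{theorem}

One could hope that the origin is an exceptional point which the diffusion never visits. This is not the case. Call $G$ \emph{admissible} if it is a connected open subset of $\{x>0\}$ which coincides with $\{x>0\}$ in a neighbourhood of the origin, and set $\zeta_G=\inf\{t\ge0:\xi_t\notin\overline G\}$. The open half-space is admissible, and so are some bounded convex domains with smooth boundary.

\begin{theorem}\label{thm:interior}
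Let $\kappa=4$ and $\rho=1$, so that $\La$ is elliptic in $\{x>0\}$. Let $G$ be admissible. From every $p\in G$ there are solutions $\Qy^c$, $c\in[0,1]$, such that the families of marginals
\[
\bigl(\Qy^c(\xi_{t\wedge\zeta_G}\in\cdot\,)\bigr)_{t\ge0}
\]
are pairwise different.
\end{theorem}

For $\rho=0$ we determine exactly when uniqueness holds from the origin.

\begin{theorem}\label{thm:threshold}
Let $\rho=0$ and $\kappa>0$, and consider solutions from the origin.
\begin{enumerate}[label=(\roman*)]
\item Every solution satisfies $\Ey(X_t^+)\le\kappa^2t^3\,\Py(\zeta\le t)$ for all $t>0$.
\item If $\kappa\le2$, the only solution is $\xi_t=(t,0,0)$.
\item If $\kappa>2$, then for every $c>0$ there is a solution such that $t^{-\kappa-1}(X_t+tY_t)\to c$ almost surely as $t\downarrow0$, and
\[
\Py(\zeta<t)\le\frac{2\kappa\sqrt{(\kappa+1)c}}{\kappa-2}\;t^{(\kappa-2)/2},\qquad t>0 .
\]
\end{enumerate}
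\end{theorem}

Taking $s^2$ as a new coordinate $v$ lowers the degree of the covariance. On the closed convex set $\widetilde E=\{(s,v,x,y):v\ge s^2,\ x\ge0\}\subset\R^4$, consider
\[
\widetilde\La=\partial_s+2s\,\partial_v+\kappa y\,\partial_x+\frac12\left(vx\,\partial_x^2-2sx\,\partial_x\partial_y+x\,\partial_y^2\right).
\]
The drift is affine, and the covariance is quadratic and nonnegative on $\widetilde E$. Hence $\widetilde\La$ is polynomial on $\widetilde E$ in the sense of \cite{FL}.

\begin{corollary}\label{cor}
Let $\kappa>2$. From the origin, the martingale problem for $\widetilde\La$ has exactly one continuous solution that stays in $\widetilde E$ forever. It has a continuum of pairwise singular continuous solutions stopped at their exit from $\widetilde E$. Each of them has a positive exit time, which is smaller than $t$ with probability $O(t^{(\kappa-2)/2})$.
\end{corollary}

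\section{Proof of Theorem \ref{thm:origin} and Theorem \ref{thm:interior}}\label{sec:proofs}

Throughout this section $\kappa=4$.

\subsection{Proof of Theorem \ref{thm:origin}}

Here is the plan. We rescale $x$ and $x+sy$ by suitable powers of $s$ and obtain two coordinates $z$ and $u$. The first is driven by a noise of size $1/|s|$, and the second moves only when $z>0$. A concave function of $z$ shows that the strong noise leaves $u$ almost no time to move (Lemmas \ref{comput} and \ref{key}). We then start the process near the origin with $u=c$ and let the starting point tend to the origin.\\

For $s\neq0$ define
\begin{equation}\label{coord}
z=\frac{x}{s^4},\qquad u=\frac{x+sy}{s^5},\qquad q=\frac{z}{s^2},
\end{equation}
so that $x=s^4z$ and $y=s^4u-s^3z$. We write $Z_t=z(\xi_t)$ and $U_t=u(\xi_t)$. For $0<\delta\le1/20$, let
\[
R_\delta=\{0<|s|\le\delta,\ \ 0\le z\le 1/2,\ \ 0\le u\le2\}.
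\]
Both signs of $s$ are allowed. On $R_\delta$ we have
\begin{equation}\label{cusp}
0\le x\le s^4,\qquad |y|\le|s|^3 .
\end{equation}

\begin{lemma}\label{comput}
Let $\psi=z-z^2$. On $R_\delta$,
\[
\La\psi\le8-\frac q2,\qquad|\La u|\le6q,\qquad\Gamma(u)\le q .
\]
\end{lemma}

\begin{proof}
The functions $z$ and $u$ are affine in $(x,y)$, and
\[
\partial_sz=-\frac{4z}{s},\quad\partial_s^2z=\frac{20z}{s^2},\quad\partial_su=-\frac{z+4su}{s^2},\quad\partial_s^2u=\frac{10(z+2su)}{s^3}.
\]
Moreover $(s\partial_x-\partial_y)z=s^{-3}$ and $(s\partial_x-\partial_y)u=0$. Since
\[
\Gamma(f)=x\,(s\partial_xf-\partial_yf)^2+\rho x^2\bigl((\partial_sf)^2+(\partial_xf)^2\bigr),
\]
substituting $x=s^4z$ and $y=s^4u-s^3z$ gives
\begin{align*}
\La z&=4u-8s\,q+10\rho\,s^8z^2\,q,&\Gamma(z)&\ge q,\\
\La u&=-5q+5\rho\,s^7z(z+2su)\,q,&\Gamma(u)&=\rho z\bigl(1+s^6(z+4su)^2\bigr)q .
\end{align*}
On $R_\delta$ we have $|s|\le1/20$, $z\le1/2$ and $0\le u\le 2$. This gives the two bounds on $u$, and also $\La z\le8+q/2$. Finally $0\le1-2z\le1$, so
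\[
\La\psi=(1-2z)\La z-\Gamma(z)\le8+\frac q2-q .\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
Let $\Py$ be any solution from a point $p\in E$ with $0<|s|<\delta$ and $z(p)<1/2$, and let $0<\eta\le u(p)\le1$. Set
\[
\tau=\inf\left\{t\ge0:\ S_t=0\ \text{ or }\ |S_t|\ge\delta\ \text{ or }\ Z_t\ge\tfrac12\ \text{ or }\ |U_t-U_0|\ge\eta\right\}.
\]
Then $\tau\le\zeta$, we have $\xi_r\in R_\delta$ for $r<\tau$, and for every $t>0$,
\begin{equation}\label{keyest}
\Py\bigl(\tau\le t,\ 0<|S_\tau|<\delta\bigr)\le\frac{36}{\eta^2}\Bigl(z(p)+8\,\Ey(t\wedge\tau)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Before $\tau$ we have $0<U<2$. If $\zeta<\tau$, then $X_\zeta=0$ and $Y_\zeta=S_\zeta^4U_\zeta>0$, which contradicts Lemma \ref{basic}(ii). This proves the first two claims.

Let $m=z(p)+8\,\Ey(t\wedge\tau)$ and, for $n$ large,
\[
\tau_n=t\wedge\tau\wedge\inf\{r:|S_r|\le1/n\},\qquad A=\int_0^{\tau_n}q(\xi_r)\,\dd r .
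\]
Up to time $\tau_n$ the path stays in a compact subset of $R_\delta$, so the stochastic integrals below are true martingales. It\^o's formula and Lemma \ref{comput} give
\[
\Ey\bigl(\psi(\xi_{\tau_n})\bigr)+\tfrac12\Ey(A)\le m .
\]
The function $\psi$ is nonnegative on $R_\delta$ and equals $1/4$ when $z=1/2$. Therefore
\[
\Py\bigl(Z_{\tau_n}=\tfrac12\bigr)\le4m,\qquad\Ey(A)\le2m .
\]
By Lemma \ref{comput} again, $U_{\tau_n}-U_0$ is the sum of a term bounded by $6A$ and of a martingale term with second moment at most $\Ey(A)$. Markov's inequality yields
\[
\Py\bigl(|U_{\tau_n}-U_0|\ge\eta\bigr)\le\frac{24m}{\eta}+\frac{8m}{\eta^2}.
\]
On the event in \eqref{keyest}, we have $\tau_n=\tau$ for all large $n$, and either $Z_\tau=1/2$ or $|U_\tau-U_0|=\eta$. Since $\eta\le1$, Fatou's lemma gives \eqref{keyest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:origin}]
For $c=0$ we take the path $\xi_t=(t,0,0)$. Fix $c\in(0,1]$ and $\delta=1/20$. For $0<\varepsilon<\delta$, let $\Py_\varepsilon$ be a solution from
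\[
p_\varepsilon=(\varepsilon,0,c\,\varepsilon^4),
\]
a point where $z=0$ and $u=c$. Let $\eta\in(0,c]$ and let $\tau$ be as in Lemma \ref{key}.

On $R_\delta\cap\{s>0\}$ we have $\La(1/s)=-s^{-2}+\rho s^5z^2\le0$. Hence $1/S$ is a positive local supermartingale on $[0,\tau)$, and $S_\tau\neq0$ almost surely on $\{\tau<\infty\}$. Next, $S_{t\wedge\tau}$ is nonnegative with mean at most $\varepsilon+t$, so $\Py_\varepsilon(\tau\le t,\ S_\tau=\delta)\le20(\varepsilon+t)$. Together with \eqref{keyest}, this gives
\[
\Py_\varepsilon(\tau\le t)\le\frac{308\,t}{\eta^2}+20\varepsilon .
\]
By \eqref{cusp}, the set
\[
K_\eta=\{(0,0,0)\}\cup\{0<s\le\delta,\ 0\le z\le1/2,\ |u-c|\le\eta\}
\]
is a compact subset of $E$. The paths that stay in $K_\eta$ during $[0,t]$ thus form a closed set, and this set contains $\{\tau>t\}$ up to a $\Py_\varepsilon$-null set.

Let $\Py^c$ be a limit point of $\Py_\varepsilon$ as $\varepsilon\to0$. By Lemma \ref{basic}(iii) it exists and is a solution from the origin. The portmanteau theorem gives, for all $t>0$ and $\eta\in(0,c]$,
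\begin{equation}\label{stay}
\Py^c\bigl(\xi_r\in K_\eta\ \text{ for all }r\le t\bigr)\ge1-\frac{308\,t}{\eta^2}.
\end{equation}
Thus, almost surely, the path stays in each $K_\eta$ for a positive time. In particular $\zeta>0$.

It remains to check that $S_t/t\to1$, for then $U_t$ is defined for small $t>0$, tends to $c$, and \eqref{label} follows. Let $\sigma>0$ be the exit time from $K_c$ and $N_t=S_{t\wedge\sigma}-t\wedge\sigma$. This is a martingale with $\dd\langle N\rangle_t\le S_{t\wedge\sigma}^8\,\dd t$, and $0\le S_{t\wedge\sigma}\le1$. From $\Ey(S_{t\wedge\sigma})\le t$ we obtain successively
\[
\Ey(N_t^2)\le t^2/2,\qquad\Ey(S_{t\wedge\sigma}^2)\le3t^2,\qquad\Ey(N_t^2)\le t^3 .
\]
Doob's inequality gives $\Py^c(\sup_{r\le t}|N_r|\ge t^{5/4})\le t^{1/2}$. The Borel--Cantelli lemma along $t=2^{-k}$ shows that $N_t=o(t)$ almost surely, which ends the proof.
\end{proof}

\begin{remark}
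The solutions $\Py_\varepsilon$ were arbitrary, and $p_\varepsilon$ tends to the origin for every $c$. Hence no choice of one stopped solution for each starting point can be weakly continuous at the origin.
\end{remark}

\subsection{Proof of Theorem \ref{thm:interior}}

The idea is to use Lemma \ref{key} for $s<0$. On that side the region $R_\delta$ shrinks to the origin as $s$ increases, so it carries the process into the origin with positive probability. Ellipticity brings the process into this region from any point of $G$. Once at the origin, it can be continued with any of the laws $\Py^c$.

\begin{lemma}\label{hit}
Under the assumptions of Theorem \ref{thm:interior}, let $T$ be the hitting time of the origin and
\[
\mathcal A=\{T<\infty\ \text{ and }\ \xi_t\in\overline G\ \text{ for all }t\le T\}.
\]
Then $\Qy(\mathcal A)>0$ for every solution $\Qy$ from a point of $G$.
\end{lemma}

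\begin{proof}
By \eqref{cusp} we can choose $\delta\le1/20$ so small that $R_\delta\subset\overline G$ and $R_\delta\cap\{x>0\}\subset G$. For $0<\varepsilon<\delta$, the set
\[
O=\{-\varepsilon<s<0,\ \ 0<z<\varepsilon,\ \ 1/2<u<1\}
\]
is a nonempty open subset of $G$.

Suppose first that the starting point is in $O$, and apply Lemma \ref{key} with $\eta=1/2$. The process $S_{t\wedge\tau}-t\wedge\tau$ is a martingale and $S_{t\wedge\tau}\le0$, so
\[
\Ey|S_{t\wedge\tau}|+\Ey(t\wedge\tau)\le\varepsilon .
\]
Hence $\tau$ is finite and $\Qy(S_\tau=-\delta)\le\varepsilon/\delta$. Letting $t\to\infty$ in \eqref{keyest}, we get
\[
\Qy(S_\tau\neq0)\le1296\,\varepsilon+\varepsilon/\delta .
\]
Fix $\varepsilon$ so that this is at most $1/2$. On $\{S_\tau=0\}$ the path stays in $R_\delta$ before $\tau$, and \eqref{cusp} forces $\xi_\tau=0$. Thus $\Qy(\mathcal A)\ge1/2$.

Now let the starting point be any $p\in G$. Choose a closed ball $B\subset O$, a smooth path in $G$ from $p$ to the centre of $B$, and a neighbourhood of this path with compact closure in $G$. Until it leaves this neighbourhood, $\xi$ has the law of a diffusion with smooth, bounded, uniformly elliptic coefficients. Such a diffusion stays uniformly close to a given smooth path with positive probability (support theorem, \cite[Section I.8]{Ba}). So $\xi$ hits $B$ before leaving $G$ with positive probability. Conditionally on the past at this hitting time, the shifted process is almost surely a solution from a point of $O$ \cite[Section 6.1]{SV}. The first case applies to it.
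\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Let $\Qy$ be a solution from $p$. Let $\Qy^c$ be the law obtained by following $\Qy$ up to time $T$ and then, on $\{T<\infty\}$, an independent path of law $\Py^c$. A concatenation of solutions at a stopping time is a solution \cite[Section 6.1]{SV}.

Let $f$ be bounded and measurable, and set
\[
F_c(t)=\Ey_{\Py^c}\bigl(f(\xi_{t\wedge\zeta_G})\bigr),\qquad H_c(t)=\Ey_{\Qy^c}\bigl(f(\xi_{t\wedge\zeta_G})\bigr).
\]
The stopped path depends on $c$ only on the event $\mathcal A$ and only after time $T$. For $\lambda>0$ and $c\ne c'$ we therefore have
\[
\int_0^\infty e^{-\lambda t}(H_c-H_{c'})(t)\,\dd t=\Ey_\Qy\bigl(e^{-\lambda T}\mathbf 1_{\mathcal A}\bigr)\int_0^\infty e^{-\lambda t}(F_c-F_{c'})(t)\,\dd t .
\]
The first factor on the right is positive by Lemma \ref{hit}. So $H_c=H_{c'}$ would imply $F_c=F_{c'}$ almost everywhere.

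Take for $f$ the indicator of $\{s\neq0,\ |u-c|<|c-c'|/2\}$. Under $\Py^c$ we have $\zeta_G>0$, because $\zeta>0$ and $\overline G$ coincides with $E$ near the origin. We also have $U_t\to c$ as $t\downarrow0$. The same holds with $c'$ in place of $c$. Hence $F_c(t)\to1$ and $F_{c'}(t)\to0$ as $t\downarrow0$, and so $H_c\neq H_{c'}$.
\end{proof}

\section{Discussion on the drift and on the exit time}\label{sec:disc}

In the formal computation $Y_t$ is close to $ct^\kappa$ most of the time, although it is a martingale with mean zero. The balance is restored by rare large excursions of $X$, after which $Y$ is negative and the process leaves $E$. In this section we quantify this for $\rho=0$. It shows that the exit cannot be avoided, and it explains the threshold $\kappa=2$.

We put $\theta=\kappa+1$ and $D=X+SY$. For $\rho=0$, It\^o's formula gives $\dd D_t=\theta Y_t\,\dd t$. Hence, whenever $S_t>0$,
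\begin{equation}\label{mono}
\frac{\dd}{\dd t}\left(\frac{D_t}{S_t^\theta}\right)=-\theta\,\frac{X_t}{S_t^{\theta+1}},
\end{equation}
and this is nonpositive up to time $\zeta$.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(i) Here $S_t=t$, and the coefficients have linear growth in $(x,y)$ on bounded time intervals. So all moments are finite and the stochastic integrals are martingales. Thus $\Ey(Y_t)=0$, and then $\Ey(X_t)=0$. By Lemma \ref{basic}(ii),
\begin{equation}\label{mean}
m(t):=\Ey(X_t^+)=\Ey(X_t^-)=\kappa\,\Ey\bigl(|Y_\zeta|\,(t-\zeta)\,\mathbf 1_{\zeta\le t}\bigr).
\end{equation}
In particular $m$ is nondecreasing, so $\Ey(Y_t^2)=\int_0^tm(r)\,\dd r\le t\,m(t)$. Since $Y_\zeta=Y_t$ on $\{\zeta\le t\}$, the Cauchy--Schwarz inequality gives
\[
m(t)\le\kappa t\sqrt{t\,m(t)\,\Py(\zeta\le t)},
\]
which is (i).

(ii) The origin is not in $\Sigma$, so $\zeta>0$ almost surely, and (i) gives $m(t)=o(t^3)$. Hence
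\[
\Ey|D_t|\le2m(t)+t\sqrt{t\,m(t)}=o(t^3).
\]
If $\theta\le3$, there is therefore a sequence $t_n\downarrow0$ along which $D_{t_n}/t_n^\theta\to0$ almost surely. By \eqref{mono}, $D\le0$ on $[0,\zeta]$. On this interval $tY_t=D_t-X_t\le0$, and $Y$ is constant afterwards. A nonpositive martingale with mean zero vanishes, so $Y=0$. Then $X=0$ by \eqref{mean}.

(iii) Let $\beta=(\kappa-2)/2>0$, and let $\Py_\varepsilon$ be a solution from $(\varepsilon,0,c\,\varepsilon^\kappa)$. Then $S_t=\varepsilon+t$ and $D_0=cS_0^\theta$. By \eqref{mono}, $D\le cS^\theta$ up to time $\zeta$. Since $X\ge0$ before $\zeta$ and $Y<0$ after it,
\[
Y_t\le c\,S_t^{\kappa}\qquad\text{for all }t\ge0 .
\]
Let $g(s)=s^{-(\theta+1)/2}$ and $M_t=\int_0^tg(S_r)\,\dd Y_r$. By \eqref{mono}, the bracket of this martingale is
\begin{equation}\label{bracket}
\langle M\rangle_t=\frac1\theta\left(c-\frac{D_{t\wedge\zeta}}{S_{t\wedge\zeta}^{\theta}}\right).
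\end{equation}
As $g>0$, $g'<0$ and $Y_0>0$, an integration by parts gives
\[
M_t\le g(S_t)Y_t+\int_0^t|g'(S_r)|\,Y_r\,\dd r\le c\left(1+\frac{\theta+1}{2\beta}\right)S_t^\beta=\frac{2\kappa c}{\kappa-2}(\varepsilon+t)^\beta=:h_\varepsilon(t).
\]
By the Dambis--Dubins--Schwarz theorem, $M=B_{\langle M\rangle}$ for a Brownian motion $B$, possibly on an enlarged space. For $\eta\in(0,c]$, the reflection principle yields
\[
\Py_\varepsilon\bigl(\langle M\rangle_t\ge\eta/\theta\bigr)\le\Py\Bigl(\max_{[0,\eta/\theta]}B\le h_\varepsilon(t)\Bigr)\le h_\varepsilon(t)\sqrt{\theta/\eta}.
\]
On $\{\langle M\rangle_t<\eta/\theta\}$, equation \eqref{bracket} shows that $D>(c-\eta)S^\theta\ge0$ on $[0,t\wedge\zeta]$. Since $D_\zeta=S_\zeta Y_\zeta<0$ when $\zeta$ is finite, this forces $\zeta>t$. So the closed set of paths
\[
\bigl\{X_r\ge0\ \text{ and }\ (c-\eta)|S_r|^\theta\le D_r\le c\,|S_r|^\theta\ \text{ for all }r\le t\bigr\}
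\]
has probability at least $1-h_\varepsilon(t)\sqrt{\theta/\eta}$ under $\Py_\varepsilon$.

Take a limit point as $\varepsilon\to0$. It is a solution from the origin, and it gives this set probability at least $1-h_0(t)\sqrt{\theta/\eta}$ for all $t$ and $\eta$. Letting $t\to0$ and then $\eta\to0$ proves that $D_t/t^\theta\to c$ almost surely. The choice $\eta=c$ gives the bound on $\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
From the origin, the first two coordinates of a solution for $\widetilde\La$ are $t$ and $t^2$. The last two then solve the martingale problem of \eqref{toy} as long as $X\ge0$. If $X$ stays nonnegative forever, Theorem \ref{thm:threshold}(i) gives $X=0$, and so $Y=0$. Conversely, each solution from Theorem \ref{thm:threshold}(iii) gives a solution $(t,t^2,X_t,Y_t)$ up to time $\zeta$. Different values of $c$ give singular laws.
\end{proof}

\begin{remark}
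In dimension one, the Yamada--Watanabe theorem gives \eqref{U} even for coefficients that depend on time. Since \eqref{toy} is a planar equation, two space dimensions are necessary and sufficient for a time-dependent counterexample. We do not know whether an autonomous one exists in the plane.
\end{remark}

\begin{remark}
The moment formula of \cite[Theorem 3.1]{FL} shows that if one $E$-valued polynomial diffusion stays on an algebraic set, then so does every other one with the same generator and starting point. A counterexample to the global question of \cite{FL} therefore cannot consist of one solution that stays on an algebraic set and another that leaves it, as ours does. On the other hand, Corollary \ref{cor} shows that a proof of global uniqueness cannot rely only on the regularity of the coefficients and on the nonnegativity of the covariance along the paths for a short time.
\end{remark}

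\section*{Appendix: Proof of Lemma \ref{basic}}

The coefficients of \eqref{SDE} are continuous, so a weak solution exists up to an explosion time \cite[Theorem IV.2.3]{IW}. Consider any such solution from $p\in E$.

We first prove (ii). A continuous local martingale is almost surely constant on every interval where its bracket is constant. Let $(t_1,t_2)$ be a connected component of $\{t:X_t<0\}$. Then $X_{t_1}=0$, and on this interval
\[
S_t=S_{t_1}+t-t_1,\qquad X_t=\kappa Y_{t_1}(t-t_1),\qquad Y_t=Y_{t_1}.
\]
Hence $Y_{t_1}<0$ and $t_2=\infty$. There is thus at most one component, and $t_1=\zeta$.

Next, let $V=1+x+y^2$. On $E$ we have $V\geq 1$ and $\La V=\kappa y+x\le(1+\kappa)V$. So $e^{-(1+\kappa)t}V(\xi_t)$, stopped at $\zeta$, is a nonnegative local supermartingale before the explosion time. The probability that $V(\xi)$ reaches a level $R$ before time $t\wedge\zeta$ is therefore at most $e^{(1+\kappa)t}V(p)/R$. As long as this level is not reached, the martingale part of $S$ has bracket at most $R^2t$. By Doob's inequality and (ii), there is no explosion, which proves (i). The same bounds show that for every $t$,
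\[
\Py\Bigl(\sup_{r\le t}|\xi_r|\ge R\Bigr)\underset{R\to\infty}{\longrightarrow}0,
\]
uniformly over all solutions started in a given compact subset of $E$.

The coefficients are bounded on compact sets, so Kolmogorov's criterion applies to the processes stopped on leaving a ball. With the last display, this gives the tightness in (iii). For $f\in\mathcal C_c^\infty(\R^3)$, both $f$ and its image by the generator of \eqref{SDE} are bounded and continuous. The martingale property therefore passes to the limit, and every limit point is a solution from $p$. \qed

\end{document}
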